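\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{dfprop}[theorem]{Definition-Proposition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fS}{\mathsf{S}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\smx}{X^{\circ}}
\newcommand{\Tinv}{T_{\mathrm{inv}}}

\title{A short proof of the index theorem for conical pseudomanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
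We give a short proof of the theorem of Debord, Lescure and Nistor that
the analytical and topological indices of a compact conical
pseudomanifold agree. All the groupoids involved are obtained from one
formula in local coordinates. The Thom map is invertible because, away
from the singular points, the Thom groupoid of a normal bundle comes
from an action of $\RR^N$. The proof uses no bivariant $K$-theory, no
pseudodifferential calculus and no integration of Lie algebroids. A
separate computation identifies the Thom map with the classical one on
the regular part.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

On a closed manifold $V$, the Fredholm index of an elliptic operator is
a function of the class of its symbol in $K^0(T^*V)$. Atiyah and Singer
\cite{AS} computed this function from an embedding of $V$ in $\RR^N$:
one applies the Thom isomorphism of the normal bundle, extends by zero
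to $T^*\RR^N$, and finishes with Bott periodicity. Connes
\cite[II.5]{CoBook} observed that the analytical index can also be read
off a deformation of $TV$ into $V\times V$, the tangent groupoid.

Let now $X$ be a compact pseudomanifold with isolated conical
singularities. Debord and Lescure \cite{DL} replaced the tangent bundle
by a groupoid $T^\fS X$, and Lescure \cite{Le} showed that the elements
of $K_0(C^*(T^\fS X))$ are the symbol classes of fully elliptic
operators. Debord, Lescure and Nistor \cite{DLN} then extended each step
of the Atiyah--Singer construction to $X$ and proved that
\[
   \ind_a^X=\ind_t^X : K_0(C^*(T^\fS X))\longrightarrow\ZZ .
\]
Their proof, also presented in \cite{DLnotes}, has two substantial
parts. The first is the construction of a groupoid with two deformation
parameters, which relies on the integration theorem for almost injective
Lie algebroids \cite{De}. The second is the invertibility of the inverse
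Thom map, without which $\ind_t^X$ is not defined. There they represent
the Thom isomorphism by a Kasparov module, quantize it to a family of
pseudodifferential operators, and evaluate a Kasparov product by means
of Kasparov's Thom theorem and an equivariant index computation from
\cite{CS}. The five lemma and an induction on the number of singular
points conclude the argument.

We prove the same theorem, for any number of singular points, and
replace both parts by direct arguments.

\smallskip
\noindent $\bullet$ Nothing has to be integrated. If $A$ is the intended
anchor, then $A(z)^{-1}(z-z')$ is a coordinate for the arrow $(z,z')$,
and Taylor's formula shows that these coordinates define a topological
groupoid.

\noindent $\bullet$ No index has to be computed. For the normal bundle
$W$ one has $T_xX\oplus W_x=\RR^N$ at regular points. Away from the
singularities, the obstruction to invertibility is therefore the
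$K$-theory of a crossed product of a contractible algebra by $\RR^N$,
which vanishes by a theorem of Connes \cite{Co}. Near the singularities
the corresponding algebra is itself contractible.
\smallskip

The two-parameter groupoid, and the idea of comparing indices along the
sides of its parameter square, are taken from \cite{DLN}. They belong to
the method of deformation groupoids of Hilsum and Skandalis \cite{HS},
for which see also the recent paper \cite{CK}. Crossed products by
$\RR^N$ enter Connes' proof for closed manifolds \cite[II.5]{CoBook} and
its extension to manifolds with boundary by Carrillo Rouse, Lescure and
Monthubert \cite{CLM}. In those works $\RR^N$ acts on the algebra of a
tangent groupoid through a cocycle, and \cite{CLM} obtains in this way a
different topological index, on a different model of the tangent space.
Here the crossed product is the algebra of the Thom groupoid itself, and
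the topological index is that of \cite{DLN}.

Sections \ref{sec1} and \ref{sec2} fix the geometric data and list the
facts we quote. The groupoid is built in Section \ref{sec3}. Sections
\ref{sec4} and \ref{sec5} treat the analytical index and the Thom map,
and the theorem follows in Section \ref{sec61}. Section \ref{sec62},
which is not needed for the theorem, shows that the Thom map extends the
classical one. It also gives a second proof of invertibility, in which
the Thom isomorphism of topological $K$-theory replaces Connes' theorem.
No result of \cite{DLN} is used.

\section{Cones and their bundles}\label{sec1}

Let $X$ be a compact conical pseudomanifold, $\fS$ its finite singular
set and $\smx=X\setminus\fS$. The points $s\in\fS$ have disjoint
neighborhoods which are cones over closed manifolds, with radial
coordinates $\rho_s\in[0,\infty[$. Put $O_s=\{0<\rho_s<1\}$. Fix a
\emph{glueing function}, that is, a smooth function of $\rho\geq0$ which
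is positive for $\rho<1$ and zero for $\rho\ge1$. Composing it with the
$\rho_s$ and extending by zero gives a function $\tau$ on $\smx$. We
shall use only the following structure.

\begin{definition}
A \emph{marked manifold} is a manifold $M$ with a smooth function
$\tau:M\to[0,\infty[$ and a finite family of open sets $O_s$, with
disjoint closures, whose union is $\{\tau>0\}$. We put
$M_+=\tau^{-1}(0)$. An open embedding of marked manifolds is
\emph{marked} if it pulls back $\tau$ to $\tau$ and each $O_s$ to $O_s$.
\end{definition}

The total space of a vector bundle $p:E\to M$ is marked by $\tau\circ p$
and the sets $p^{-1}(O_s)$. The regular part of a conical vector bundle
over $X$ is of this form, with $M=\smx$.

The topological index is defined from the following data
\cite[\S1.2]{DLN}. Choose points $c_s\in\RR^N$, $s\in\fS$, whose closed
unit balls are disjoint. Let $\RR^N_\fS$ be the complement of these
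points, marked as above using the distances to the $c_s$. Embed $\smx$
in $\RR^N_\fS$ so that $O_s$ becomes a cone with vertex $c_s$, and let
$p:W\to\smx$ be the normal bundle. A tubular neighborhood compatible
with the cones is a marked open embedding
\begin{equation}\label{eq.j}
   j:W\longrightarrow\RR^N_\fS .
\end{equation}
We fix any such data, and note that $T\smx\oplus W=\smx\times\RR^N$.

\section{Groupoids and their $C^*$-algebras}\label{sec2}

Our groupoids are locally compact, Hausdorff and second countable, and
carry a Haar system. We use the full $C^*$-algebra and write
$K(G)=K_0(C^*(G))$. Multiplying the Haar system by a positive continuous
function $h$ of the source does not change $C^*(G)$: divide functions on
$G$ by $\sqrt{(h\circ r)(h\circ s)}$. We make this identification
without comment. The following facts are standard; see \cite{Re,Wi} for
(F1) and (F2).

\begin{enumerate}
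\item[(F1)] If $U$ is an open set of units, extension by zero gives a
morphism $C^*(G|_U)\to C^*(G)$. If $U$ is invariant, with complement
$F$, the sequence
\[
   0\to C^*(G|_U)\to C^*(G)\to C^*(G|_F)\to0
\]
is exact.

\item[(F2)] The algebra of a pair groupoid $M\times M$ is
$\cK=\cK(L^2(M))$, and the rank gives $\rk:K_0(\cK)\simeq\ZZ$. For a
space $Y$, the algebra of $G\times Y$ is $C_0(Y,C^*(G))$. The algebra of
the groupoid of an action of $\RR^N$ on $Y$ is $C_0(Y)\rtimes\RR^N$.

\item[(F3)] Let $p:E\to G^{(0)}$ be a Euclidean vector bundle. The
pull-back groupoid $p^*G$ consists of the triples $(z,\gamma,z')$ with
$p(z)=r(\gamma)$ and $p(z')=s(\gamma)$. It is Morita equivalent to $G$
\cite{MRW}. Explicitly, let $\chi(z)$ be the multiple of $e^{-|z|^2/2}$
which has $L^2$-norm $1$ on each fiber. Then
\[
   \iota(f)(z,\gamma,z')=\chi(z)f(\gamma)\chi(z')
\]
identifies $C^*(G)$ with a full corner of $C^*(p^*G)$, and $\iota_*$ is
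the Morita isomorphism in $K$-theory. By its formula, $\iota$ commutes
with restrictions, and it preserves ranks when $G$ is a pair groupoid.

\item[(F4)] For any continuous action of $\RR^N$ on a $C^*$-algebra $D$,
one has $K_i(D\rtimes\RR^N)\simeq K_{i+N}(D)$. This is the theorem of
\cite{Co}, applied $N$ times.
\end{enumerate}

Suppose that $G$ is a family of groupoids $G_u$, $u\in[0,1]$, which is a
product $G_1\times\,]0,1]$ over $]0,1]$. Let $e_u:C^*(G)\to C^*(G_u)$ be
the restrictions. The kernel of $e_0$ is contractible, so $(e_0)_*$ is
bijective and we may put
\[
   \partial_G=(e_1)_*\circ(e_0)_*^{-1}:K(G_0)\longrightarrow K(G_1).
\]

\section{The deformation groupoid of a conical bundle}\label{sec3}

Let $p:E\to M$ be a Euclidean vector bundle of rank $k$ over a marked
manifold of dimension $n$. Choose a smooth projection $P$ of $TE$ onto
$\ker dp$, and identify vertical vectors with elements of the fibers.
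For $z\in E$ and $(t,l)\in[0,1]^2$ put
\[
   a=t+\tau(p(z))^2,\qquad b=a+l,\qquad
   A=a(1-P)+bP\in\End(T_zE).
\]
We define a groupoid $\Gamma=\Gamma_>\sqcup\Gamma_0$ with units
$E\times[0,1]^2$.

\smallskip
\noindent $\bullet$ Over $\{a>0\}$, let $\Gamma_>$ be the open set of
those $(z,z',t,l)\in E\times E\times[0,1]^2$ for which $t>0$, or $z$ and
$z'$ lie over the same $O_s$. The range is $(z,t,l)$, the source is
$(z',t,l)$, and the product is that of pairs.

\noindent $\bullet$ Over $\{a=0\}$, where $t=0$, let $\Gamma_0$ consist
of the $(z,\xi,\eta,l)$ with $x\in M_+$, $z,\eta\in E_x$ and
$\xi\in T_xM$. The range is $(z,0,l)$, the source is $(z',0,l)$ with
$z'=z-l\eta$, and
\begin{equation}\label{eq.prod}
   (z,\xi_1,\eta_1,l)\,(z-l\eta_1,\xi_2,\eta_2,l)
   =(z,\xi_1+\xi_2,\eta_1+\eta_2,l).
\end{equation}

Consider a bundle chart $E|_U=U\times\RR^k$, where $U\subset\RR^n$ is
convex and meets at most one $O_s$. Let $\Gamma_U$ be the set of arrows
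with both ends over $U$. To such an arrow we attach a vector
$\zeta\in T_zE=\RR^{n+k}$ by
\begin{equation}\label{eq.chart}
   \zeta=A(z)^{-1}(z-z')\ \text{ on }\Gamma_>,\qquad
   dp(\zeta)=\xi,\ \ P\zeta=\eta\ \text{ on }\Gamma_0 .
\end{equation}
In both cases $z'=z-A(z)\zeta$.

\begin{proposition}\label{prop.groupoid}
The maps $(z,\zeta,t,l)$ on the sets $\Gamma_U$, together with the open
set $\Gamma_>$, are charts for a topology on $\Gamma$. With this
topology $\Gamma$ is a locally compact, Hausdorff, second countable
groupoid, and it has a Haar system.
\end{proposition}

\begin{proof}
Write $z=(x,v)$ and $\xi=dp(\zeta)$. A prime indicates the value of a
function at the source, and all estimates are locally uniform near a
point of $\Gamma_0$. We have $a\le b$, $x-x'=a\xi$ and $z-z'=O(b)$.

\smallskip\noindent\emph{The image of a chart.} We have $a'=\kappa a$,
where
\[
   \kappa=1-\int_0^1 d(\tau^2)_{x-ua\xi}(\xi)\,du .
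\]
The function $\kappa$ is continuous, and it equals $1$ where $a=0$
because $d(\tau^2)=2\tau\,d\tau$. Hence the chart is a bijection of
$\Gamma_U$ onto the open set $\{x-a\xi\in U,\ \kappa>0\}$, and it is a
homeomorphism on $\Gamma_U\cap\Gamma_>$. Moreover $a'/a=\kappa$ and
$b'/b=1+(\kappa-1)a/b$ extend to positive continuous functions, equal to
$1$ on $\Gamma_0$.

\smallskip\noindent\emph{Change of chart.} Let
$\phi(x,v)=(f(x),g(x)v)$ be a change of bundle chart, and define $R$ by
$\phi(z)-\phi(z')=d\phi_z(z-z'+R)$. The first component of $d\phi_z(R)$
is $O(a^2)$. The second is
\[
   \big[g(x)-g(x')-dg_x(x-x')\big]v+\big(g(x')-g(x)\big)(v-v')=O(ab).
\]
As $d\phi_z$ preserves vertical vectors, also $R=(O(a^2),O(ab))$. Now
$A^{-1}=a^{-1}(1-P)+b^{-1}P$ and $1-P$ kills vertical vectors, so
$A^{-1}R=O(a)$. The new coordinate is therefore
\[
   d\phi_z(\zeta+A^{-1}R)=d\phi_z(\zeta)+O(a)\ \text{ on }\Gamma_>,
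   \qquad d\phi_z(\zeta)\ \text{ on }\Gamma_0 ,
\]
and this is continuous. We thus get a locally compact, second countable
topology, for which range and source are continuous. It is Hausdorff,
since two distinct arrows with the same ends lie in a common chart.

\smallskip\noindent\emph{Product and inverse.} Let $\gamma_1,\gamma_2$
be composable arrows of $\Gamma_U$, with coordinates $\zeta_1,\zeta_2$.
By \eqref{eq.prod} and \eqref{eq.chart}, their product has coordinate
$\zeta_1+C(\gamma_1)\zeta_2$, where
\[
   C=A^{-1}A'\ \text{ on }\Gamma_>,\qquad C=1-P+P'\ \text{ on }\Gamma_0 .
\]
The matrices $P$ and $P'$ are projections with the same range, so
$PP'=P'$ and $P'P=P$. Expanding the product gives
\[
   A^{-1}A'=\frac{a'}{a}(1-P)+\frac{b'}{b}P'+\frac{a'}{b}(P-P').
\]
The last term is $O(a)$, because $P-P'=O(b)$. Hence $C$ is continuous on
$\Gamma_U$. It is invertible everywhere, as $(P'-P)^2=0$, and the
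inverse of an arrow has coordinate $-C^{-1}\zeta$. Both operations are
therefore continuous.

\smallskip\noindent\emph{Haar system.} A smooth positive density on $M$
and the Lebesgue measures of the fibers give a density
$\mu=m(x)\,dx\,dv$ on $E$. On the range fibers use the measure
$\mu(z')/(a'^{\,n}b'^{\,k})$ in $\Gamma_>$, and the Lebesgue measure
$m(x)\,d\xi\,d\eta$ in $\Gamma_0$. Both are invariant. Since
$\det A=a^nb^k$, both are given in a chart by
$m(x')(a/a')^n(b/b')^k\,d\zeta$, whose density is positive and
continuous.
\end{proof}

\begin{definition}
The \emph{tangent groupoid} $\cG^t_M$ is $\Gamma|_{l=0}$ for the zero
bundle over $M$. Its restriction to $t=0$ is the \emph{tangent space}
\[
   T^\fS M=TM|_{M_+}\ \sqcup\ \bigsqcup_s O_s\times O_s .
\]
For $M=\smx$ we write $\cG^t_X$ and $T^\fS X$. The \emph{Thom groupoid}
of $E$ is $\cH_E=\Gamma|_{t=0}$.
\end{definition}

The charts give the following identifications of topological groupoids:
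\begin{equation}\label{eq.faces}
\begin{gathered}
   \Gamma|_{l=0}=\cG^t_E,\qquad
   \Gamma|_{l>0}=p^*(\cG^t_M)\times\,]0,1],\\
   \Gamma|_{t>0}=E\times E\times\,]0,1]\times[0,1].
\end{gathered}
\end{equation}
The first holds because $A=a$ when $l=0$. For the second, the pull-back
has coordinates $(z,\xi,v')$, and for fixed $(z,\xi,t,l)$ the map
$P\zeta\mapsto v'$ is affine with linear part $-b\neq0$. The third is
the definition. In particular
\[
   \cH_E=T^\fS E\times\{0\}\ \sqcup\ p^*(T^\fS M)\times\,]0,1].
\]

\begin{remarks}
1) The groupoid $\cG^t_X$ is that of \cite[\S3.1]{DLN}. The explicit
model given there divides $x-x'$ by $t+\tau(x)\tau(x')$ instead of
$t+\tau(x)^2$. The two denominators differ by $O(\tau(x)|x-x'|)$. Their
ratio thus tends to $1$ when $\tau(x)\to0$ and either quotient stays
bounded, so the topologies agree.

2) In \cite[\S3.2]{DLN} the groupoid $\Gamma$ is prescribed by its
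anchor, which is our $A=a+lP$, and \eqref{eq.chart} is that prescription
in coordinates. It has to be understood in the continuous category.
Indeed, let $\tau=0$ and let $H_1,H_2$ be the horizontal lifts of two
commuting vector fields. Then
$[AH_1,AH_2]=\frac{t^2}{t+l}A[H_1,H_2]$, so that when $P$ has curvature
the bracket is continuous but not smooth at $t=l=0$. Continuity is all
that the definition of the indices requires.
\end{remarks}

\section{The analytical index}\label{sec4}

\begin{definition}
The \emph{analytical index} of a marked manifold $M$ is
\[
   \ind_a^M=\rk\circ\,\partial_{\cG^t_M}:K(T^\fS M)\longrightarrow\ZZ .
\]
For $M=\smx$ it is denoted by $\ind_a^X$.
\end{definition}

\begin{proposition}\label{prop.excision}
A marked open embedding $j:M_1\to M_2$ induces a map
$j_*:K(T^\fS M_1)\to K(T^\fS M_2)$, and
$\ind_a^{M_2}\circ j_*=\ind_a^{M_1}$.
\end{proposition}

\begin{proof}
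The groupoid $\cG^t_{M_1}$ is the restriction of $\cG^t_{M_2}$ to the
open set $j(M_1)\times[0,1]$. Extension by zero commutes with $e_0$ and
$e_1$. At $t=0$ it defines $j_*$, and at $t=1$ it preserves ranks.
\end{proof}

\section{The inverse Thom map}\label{sec5}

\begin{definition}
The \emph{inverse Thom map} of $p:E\to M$ is
\[
   \Tinv=\iota_*^{-1}\circ\partial_{\cH_E}:
   K(T^\fS E)\longrightarrow K(T^\fS M).
\]
\end{definition}

\begin{proposition}\label{prop.square}
We have $\ind_a^M\circ\Tinv=\ind_a^E$.
\end{proposition}

\begin{proof}
By \eqref{eq.faces}, the restrictions
$C^*(\Gamma)\to C^*(\cH_E)\to C^*(T^\fS E)$ have contractible kernels.
So any $y\in K(T^\fS E)$ extends to a class in $K(\Gamma)$. Let
$y_{t,l}$ be the restriction of this class to the point $(t,l)$. On the
side $l=1$ the class is $\iota_*(u)$ for some $u\in K(\cG^t_M)$, with
restrictions $u_0,u_1$ at $t=0,1$. The side $t=0$ shows that
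$u_0=\Tinv(y)$. The sides $l=0$, $t=1$ and $l=1$ then give, in turn,
\[
   \ind_a^E(y)=\rk y_{1,0}=\rk y_{1,1}=\rk u_1=\ind_a^M(u_0).\qedhere
\]
\end{proof}

\begin{dfprop}\label{prop.thom}
If $TM\oplus E$ is trivial, then $\Tinv$ is bijective. Its inverse $T$
is called the \emph{Thom isomorphism}.
\end{dfprop}

\begin{proof}
It suffices to show that the kernel $J=C^*(\cH_E|_{l<1})$ of $e_1$ has
zero $K$-theory in both degrees. The units lying over the $O_s$ form an
open invariant set, so there is an exact sequence
\begin{equation}\label{eq.J}
   0\to\bigoplus_s C_0\big([0,1[\,,\cK\big)\to J\to
   C^*(\Gamma_0|_{l<1})\to0 .
\end{equation}
The ideal is contractible. Using a trivialization
$T_xM\oplus E_x=\RR^N$, let $w=(\xi,\eta)\in\RR^N$ act on $E_x\times[0,1[$
by $w\cdot(z,l)=(z+l\eta,l)$. Formula \eqref{eq.prod} says that
$\Gamma_0|_{l<1}$ is the groupoid of this action. Hence
\[
   C^*(\Gamma_0|_{l<1})=C_0\big(E|_{M_+}\times[0,1[\,\big)\rtimes\RR^N .
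\]
The coefficient algebra is contractible, so the crossed product has zero
$K$-theory by (F4). By \eqref{eq.J}, so has $J$.
\end{proof}

\section{Index theorem}\label{sec6}

\subsection{Equality of the two indices}\label{sec61}

Definition-Proposition \ref{prop.thom} applies to the normal bundle $W$
of \eqref{eq.j} and gives $T:K(T^\fS X)\to K(T^\fS W)$. Let
$\beta:K(T^\fS\RR^N_\fS)\to\ZZ$ be the map defined by the tangent
groupoid of $\RR^N_\fS$, that is, $\beta=\ind_a^{\RR^N_\fS}$. As in
\cite[\S6.2]{DLN}, the \emph{topological index} of $X$ is
\[
   \ind_t^X=\beta\circ j_*\circ T .
\]

\begin{theorem}[Debord--Lescure--Nistor]\label{thm.main}
For every compact conical pseudomanifold $X$, the map $\ind_t^X$ is well
defined and $\ind_a^X=\ind_t^X$.
\end{theorem}

\begin{proof}
We have just seen that $T$ exists. By Propositions \ref{prop.excision}
and \ref{prop.square},
\[
   \beta\circ j_*\circ T=\ind_a^W\circ T=\ind_a^X\circ\Tinv\circ T
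   =\ind_a^X.\qedhere
\]
\end{proof}

\subsection{Comparison with the classical Thom and Bott maps}
\label{sec62}

Let $E\to M$ be any Euclidean bundle, with $M_+$ compact, and put
$Y=T^*M|_{M_+}$. We use the Fourier transform
$\hat f(\theta)=\int f(\eta)e^{-i\eta\cdot\theta}d\eta$. It identifies
$C^*(TM|_{M_+})$ with $C_0(Y)$, and the algebra of $\Gamma_0|_{l=0}$
with $C_0(E_Y)$. Here $E_Y$ is the pull-back of $E\otimes\CC$ to $Y$,
with complex coordinate $v+i\theta$. The restriction of $\Tinv$ to the
regular part is, in both degrees,
\[
   \Tinv^+=\iota_*^{-1}\circ\partial_{\Gamma_0}:K^*(E_Y)\longrightarrow
   K^*(Y).
\]
The classical Thom isomorphism theorem \cite{At,AS} states that the
product with the Thom class $\lambda\in K^0(E\otimes\CC|_{M_+})$ is a
bijection $K^*(Y)\to K^*(E_Y)$. The class $\lambda$ is given by
$\Lambda^{\mathrm{even}}$, $\Lambda^{\mathrm{odd}}$ and the sum of the
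exterior product by $v+i\theta$ and its adjoint.

\begin{proposition}\label{prop.classical}
For all $y\in K^*(Y)$ we have $\Tinv^+(y\cdot\lambda)=y$.
\end{proposition}

The proof combines two known devices: the use of Mehler's formula as in
\cite{HKT}, and the graph projection as in \cite{ENN}.

\begin{proof}
Let $Q=C^*(\cG^t_{\RR^k})=C_0(\RR^k\times[0,1])\rtimes\RR^k$. Its fiber
at $l=0$ is $C_0(\CC^k)$. Its fiber at $l>0$ is $\cK(L^2(\RR^k))$, a
function $f$ acting by
$\varphi\mapsto\int f(v,\eta,l)\varphi(v-l\eta)\,d\eta$. Like any
$C[0,1]$-algebra, $Q$ embeds in the product of its fibers.

Let $\Lambda=\Lambda\CC^k$, let $\varepsilon_1,\dots,\varepsilon_k$ be
the exterior products by the basis vectors, and let
$\omega=(-1)^{\deg}$. Put
\[
   B_l=\sum_{m=1}^k(v_m+l\partial_m)\,\varepsilon_m
       +(v_m-l\partial_m)\,\varepsilon_m^*\qquad(l>0),
\]
and define $B_0$ by replacing $l\partial_m$ with $i\theta_m$. For $l>0$
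we have $B_l^2=|v|^2-l^2\Delta+l(2\deg-k)$. By the spectral theory of
the harmonic oscillator, $B_l$ is essentially self-adjoint on the
Schwartz space, the spectrum of $B_l^2$ lies in $2l\NN$, and the kernel
is spanned by $e^{-|v|^2/2l}$ in degree $0$. Mehler's formula
\cite[\S4.2]{BGV} says that $e^{-B_l^2}$ is the operator given by
\[
   h=\Big(\frac{l}{2\pi\sinh2l}\Big)^{k/2}
   \exp\Big(-\frac{\tanh l}{4l}\,|2v-l\eta|^2
            -\frac{l}{4\tanh l}\,|\eta|^2+l(k-2\deg)\Big).
\]
This function extends continuously to $l=0$, where
$\hat h=e^{-|v|^2-|\theta|^2}=e^{-B_0^2}$, and it has Gaussian decay in
$(v,\eta)$ uniformly in $l$. So the family $e^{-B^2}$ lies in
$Q\otimes\End\Lambda$. The same holds for $Be^{-B^2}$, whose function is
obtained by applying $B_l$ to $h$ with $l\partial_m$ replaced by
$l\partial_{v_m}+\partial_{\eta_m}$. Since $e^{-u^2}$ and $ue^{-u^2}$
generate $C_0(\RR)$, we get $f(B)\in Q\otimes\End\Lambda$ for all
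$f\in C_0(\RR)$.

Let $q_\infty=(1-\omega)/2$. The projection onto the graph of the part
of $B$ which maps even to odd degrees is
\[
   q(B)=q_\infty+(\omega+B)(1+B^2)^{-1},
\]
so $q(B)-q_\infty\in Q\otimes\End\Lambda$. All of this is
$O(k)$-invariant. Form the bundle with fiber $Q$ associated with the
orthonormal frames of $E|_{M_+}$, and let $Q_E$ be its algebra of
sections. Embedding $\Lambda(E\otimes\CC)$ in a trivial bundle, we
obtain a class
\[
   \Theta=[q(B)]-[q_\infty]\in K_0(Q_E).
\]
At $l=0$ this is the difference element defined by $B_0$, namely
$\lambda$. At $l=1$, the projections $q(cB_1)$ converge in norm to
$q_\infty+\Pi$ as $c\to\infty$, where $\Pi$ projects onto the kernel
$\CC\chi$ of $B_1$. So $\Theta$ restricts to $[\Pi]$ at $l=1$.

Finally, the Fourier transform in $\xi$ identifies $C^*(\Gamma_0)$ with
the algebra of $C_0$-sections of the same bundle pulled back to $Y$.
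Multiplication $C_0(Y)\otimes Q_E\to C^*(\Gamma_0)$ then gives a class
$y\cdot\Theta$. Its restrictions to $l=0$ and $l=1$ are $y\cdot\lambda$
and $y\cdot[\Pi]=\iota_*(y)$.
\end{proof}

\begin{remarks}
1) By the classical Thom theorem, $\Tinv^+$ is bijective in both
degrees. Hence $C^*(\Gamma_0|_{l<1})$ has zero $K$-theory, and
\eqref{eq.J} proves Definition-Proposition \ref{prop.thom} again,
without (F4) and for every conical vector bundle over $X$. Since all our
maps commute with restriction to the regular part, $T$ restricts there
to the classical Thom isomorphism.

2) Take for $M$ a point and $E=\RR^N$. Propositions \ref{prop.square}
and \ref{prop.classical} show that the Bott generator of
$K^0(T^*\RR^N)$ has analytical index $1$. For $\fS=\emptyset$, the map
$\ind_t^X$ is therefore the one defined by Atiyah and Singer, and
Theorem \ref{thm.main} is their theorem in its tangent groupoid form.

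3) For $\fS\ne\emptyset$ and $N\ge2$, the map $\beta$ is still an
isomorphism which sends a Bott generator to $1$. Indeed, let $Z$ be the
complement of the open unit balls around the $c_s$. The exact sequence
of the pair $(T^*\RR^N,T^*\RR^N|_Z)$ gives $K^0(T^*\RR^N|_Z)=0$. So
$K(T^\fS\RR^N_\fS)$ is generated by the classes $\sigma_s$ of rank one
projections in $C^*(O_s\times O_s)$, and these have index $1$ by
Proposition \ref{prop.excision}. Let $\Omega_s$ be a punctured ball
slightly larger than $O_s$. The algebra of the tangent bundle over the
half-open collar $\Omega_s\setminus O_s$ is contractible, so
$K(T^\fS\Omega_s)=\ZZ\sigma_s$. A Bott generator supported over a small
disc in this collar has index $1$, and is therefore equal to $\sigma_s$.
As the interior of $Z$ is connected, these generators all define the
same class.
\end{remarks}

\end{document}
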